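\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\n}{\bm{n}}
\newcommand{\bb}{\bm{b}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the Exact Hysteresis of an Ensemble of Spinning Objects\\ in a Gravitational Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recently, Moti and Shojai proposed a kinetic model for the \textit{Gravo-Thermo memory} of a fluid of spinning extended objects and studied it at the lowest order of perturbation. Here, we solve this model for an arbitrary vacuum plane wave pulse, to all orders in the spin and in the amplitude. The spin separates from the orbit and moves as an Euler top, driven by the curve which the integrated curvature traces in the polarization plane. The entropy current is exactly conserved, so the proposed change in the entropy rate is absent. There is hysteresis nevertheless. Whenever the curve is regular and never reverses its direction, the thermodynamic spin entropy of a polarized gas strictly increases, and the final spin distribution determines the whole curve.
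\end{abstract}

\section{Introduction}
\label{Sec:I}

A system shows hysteresis when its state depends on the path followed by an external drive. In the strict sense of the word, it depends on the path alone, and not on the speed at which the path is followed \cite{Visintin}. One then wants to know what a closed loop leaves behind, and how much of the loop can be recovered from the final state.

Gravitational waves leave permanent changes in the separations of test masses \cite{Zeldovich,Christodoulou} and in the orientations of gyroscopes \cite{Seraj}. For geodesics in an exact plane wave this memory is completely understood. It is contained in the Jacobi propagators across the pulse, that is, in finitely many numbers, and the same is true for massless scalar fields and massless spinning particles \cite{Flanagan,Harte}. Almost all of the waveform is forgotten.

Moti and Shojai asked whether such memory enters the thermodynamics of an ensemble \cite{Moti24,Moti25,Moti26}. In \cite{Moti26} they wrote the kinetic equation for objects obeying the Mathisson--Papapetrou--Dixon (MPD) equations with the Tulczyjew--Dixon condition. Working at the lowest order, they identified the hysteresis with a curvature term in the entropy rate. The obstacle to going further is the motion of a single object. In plane waves, special solutions are known \cite{Mohseni}, as are weak-wave results \cite{Moti25,Acharyya} and the general solution at linear order in the spin \cite{Wang}. The closest exact result is that of Andrzejewski \cite{Andrzejewski}. It uses a different spin condition, under which the spin tensor is parallel transported, and notes that only partial results exist for the Tulczyjew--Dixon condition.

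The purpose of this paper is to remove this obstacle and to find the hysteresis exactly. Section \ref{Sec:II} is preparatory: it gives the balance equations without approximation and shows that the effect cannot reside in the entropy current. The new results are in section \ref{Sec:III}. There we separate the MPD equations in an arbitrary vacuum plane wave, solve the kinetic equation, and determine the entropy and the information left in the gas. We use the signature $(-+++)$ and $c=k_B=1$.

\section{An Ensemble of Spinning Objects in an Arbitrary Spacetime}
\label{Sec:II}

The MPD equations for a worldline with tangent $W^\mu=\dd x^\mu/\dd\tau$ are \cite{Dixon}
\begin{equation}
\frac{\DD P_\mu}{\dd\tau}=-\frac12R_{\mu\nu\rho\sigma}W^\nu S^{\rho\sigma},\qquad
\frac{\DD S^{\mu\nu}}{\dd\tau}=P^\mu W^\nu-P^\nu W^\mu,\qquad S^{\mu\nu}P_\nu=0 .
\label{MPD}
\end{equation}
They conserve $m^2=-P_\mu P^\mu$ and $s^2=\frac12S_{\mu\nu}S^{\mu\nu}$, which we take to be the same for all objects. We choose $\tau$ so that the usual relation between velocity and momentum is polynomial in the spin,
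\begin{equation}
W^\mu=\Big(1+\frac{R_{\alpha\beta\rho\sigma}S^{\alpha\beta}S^{\rho\sigma}}{4m^2}\Big)P^\mu+\frac{1}{2m^2}S^{\mu\nu}R_{\nu\alpha\rho\sigma}P^\alpha S^{\rho\sigma}.
\label{W}
\end{equation}
As in \cite{Moti26}, the fluid is collisionless, so its distribution function $f(x,P,S)$ obeys
\begin{equation}
\frac{\dd f}{\dd\tau}=0 .
\label{Kin}
\end{equation}

Let $\dd P$ be the invariant measure on the mass shell and $\dd\Omega$ the area element on the sphere of spin directions. The flow preserves $\sqrt{-g}\,\dd^4x\,\dd P\,\dd\Omega$. This reflects the symplectic structure found by K\"unzle and Souriau \cite{Kunzle,Souriau}, and a direct check is given in \ref{App:B}. (See \cite{Zhou} for an electromagnetic counterpart.) For smooth $f$ decaying fast enough at large momenta, we define
\begin{equation}
\big(\mathcal N^\mu,\ \mathcal T^{\nu\mu},\ \Sigma^{\rho\sigma\mu},\ \zeta^\mu\big)
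=\int\big(1,\ P^\nu,\ S^{\rho\sigma},\ -\ln f\big)\,f\,W^\mu\,\dd P\,\dd\Omega .
\end{equation}
The following then hold exactly.
\begin{itemize}
\item \textbf{Number, energy--momentum and spin balance}:
\begin{equation}
\nabla_\mu\mathcal N^\mu=0,\qquad
\nabla_\mu\mathcal T^{\nu\mu}=-\frac12R^\nu{}_{\mu\rho\sigma}\Sigma^{\rho\sigma\mu},\qquad
\nabla_\mu\Sigma^{\rho\sigma\mu}=\mathcal T^{\rho\sigma}-\mathcal T^{\sigma\rho}.
\label{Bal}
\end{equation}
\item \textbf{Entropy balance}:
\begin{equation}
\nabla_\mu\zeta^\mu=0 .
\label{Ent}
\end{equation}
\end{itemize}
Since \eqref{Ent} holds at every point, the difference of $\nabla_\mu\zeta^\mu$ between two points vanishes. This disagrees with the curvature term of \cite{Moti26}. The use of $W^\mu$ in place of $P^\mu$ is not the reason, because that term would survive at $s=0$, where the two vectors coincide. Any hysteresis must therefore be sought in the final state of the fluid, and for this we need the solution of \eqref{Kin}.

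\section{An Ensemble of Spinning Objects in a Plane Wave}
\label{Sec:III}

Consider the general vacuum plane wave
\begin{equation}
g=-2\,\dd u\,\dd v+H_{ab}(u)x^ax^b\,\dd u^2+\dd x^a\dd x^a,\qquad
H=\begin{pmatrix}H_+&H_\times\\H_\times&-H_+\end{pmatrix},
\label{Metric}
\end{equation}
where $a,b=1,2$ and $R_{uaub}=-H_{ab}$. The profile is piecewise continuous and vanishes outside $[u_0,u_1]$. It need not be small. With $\ell=\partial_v$, $e_a=\partial_a$ and $e_u=\partial_u+\frac12(x\cdot Hx)\partial_v$, we write the momentum as
\begin{equation}
P=k\,e_u+p_ae_a+\frac{m^2+p^2}{2k}\,\ell,\qquad k>0 .
\label{P}
\end{equation}
We describe the spin by a unit vector $\n$ in the rest frame used in light-front dynamics \cite{Leutwyler},
\begin{equation}
E_0=\frac Pm,\qquad E_a=e_a+\frac{p_a}{k}\ell,\qquad E_3=\frac mk\ell-E_0,\qquad
S^{\mu\nu}=s\,\epsilon_{ijl}E_i^\mu E_j^\nu n_l ,
\label{Frame}
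\end{equation}
and we shift the position to
\begin{equation}
X=x-y,\qquad V=v-\frac{y\cdot p}{k},\qquad y=\frac sm(-n_2,n_1).
\label{Shift}
\end{equation}
The transverse shift $y_a=S^{ua}/k$ also appears in \cite{Andrzejewski}, where it is constant. Here it is dynamical.

As shown in \ref{App:B}, $\dd u/\dd\tau=k$ on every solution. With a dot for $\dd/\dd u$, equations \eqref{MPD} and \eqref{W} become, without any approximation,
\begin{align}
&\dot k=0,\qquad \dot X=\frac pk,\qquad \dot p=kHX,\qquad
\dot V=\frac{m^2+p^2}{2k^2}+\frac12X\cdot HX-\frac12y\cdot Hy,\label{Orbit}\\
&\dot\n=\lambda\,\n\times H\n,\qquad \lambda\equiv\frac{ks}{m^2},\label{Top}
\end{align}
where $H$ acts as zero on the third component. Thus $X$ obeys the transverse geodesic equation, $V$ is a quadrature, and the spin obeys a closed equation. Equation \eqref{Top} is Euler's equation for a top with time dependent moments of inertia. It has the Hamiltonian $-\frac12\lambda\,\n\cdot H\n$, so its flow $\Phi_{\lambda,u}$ from $u_0$ to $u$ preserves area on the sphere. We write $\Phi_\lambda$ for the flow across the whole pulse. If terms quadratic in $S^{\mu\nu}$ are dropped from the equations of motion, $\n$ is constant.

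Now put $z=n_1+in_2$, $\cH=H_++iH_\times$, and
\begin{equation}
\gamma(u)=\int_{u_0}^u\cH\,\dd u' .
\end{equation}
Then the time disappears from \eqref{Top},
\begin{equation}
\dd z=i\lambda\,n_3\,\bar z\,\dd\gamma,\qquad \dd n_3=\lambda\Im\big(\bar z^2\,\dd\gamma\big).
\label{Rate}
\end{equation}
We call the plane curve $\gamma$ the \textit{hysteresis curve} of the pulse. For a weak wave $\gamma\simeq\frac12(\dot h_++i\dot h_\times)$, so at this order the curve closes whenever the strain settles to a constant.

For linear polarization, with real $\gamma$, equation \eqref{Top} reads $\dd\n=\lambda(n_2n_3,\,n_3n_1,\,-2n_1n_2)\,\dd\gamma$. It conserves $C=n_1^2-n_2^2$, and for $C\ge0$ it is solved by
\begin{equation}
\n=\Big(\sqrt{\tfrac{1+C}{2}}\,\mathrm{dn}\,\xi,\ \sqrt{\tfrac{1-C}{2}}\,\mathrm{cn}\,\xi,\ -\sqrt{1-C}\,\mathrm{sn}\,\xi\Big),\qquad
\xi=\xi_0+\sqrt{1+C}\,\lambda\gamma(u),
\label{Elliptic}
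\end{equation}
with squared modulus $(1-C)/(1+C)$. The other non-constant solutions follow from the symmetries $z\to-z$ and $n_1\leftrightarrow n_2$.

\subsection{Kinetic Theoretical Description}
\label{Sec:Kinetic}

The distribution function is constant along \eqref{Orbit} and \eqref{Top}. Let $A(u)$ be the matrix solving $\ddot A=HA$ with $A=1$ before the pulse. The vector $\Pi=A^Tp-k\dot A^TX$ is conserved and equals the incoming $p$. Hence, for any homogeneous incoming gas $f_{\rm in}(k,p,\n)$, the exact solution of \eqref{Kin} is
\begin{equation}
f=f_{\rm in}\big(k,\ A^Tp-k\dot A^TX,\ \Phi_{\lambda,u}^{-1}(\n)\big).
\label{Sol}
\end{equation}
It is valid for all $u$, including at caustics. The matrix $A$ carries the usual displacement and velocity memory. The new memory is in $\Phi_\lambda$, which has the following properties.

\begin{itemize}
\item \textbf{Rate independence}: By \eqref{Rate}, $\Phi_\lambda$ depends only on the oriented curve $\gamma$, and not on its parametrization. This is hysteresis in the strict sense. An arc which is immediately retraced has no effect.

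\item \textbf{Area law}: If $\gamma$ is closed and encloses the signed area $\mathcal A$, the polar angles of $\n$ change by (see \ref{App:B})
\begin{equation}
\Delta\varphi=\lambda^2\mathcal A\,(3\cos^2\vartheta-1)+\mathcal O(\lambda^3),\qquad \Delta\vartheta=\mathcal O(\lambda^3).
\label{Area}
\end{equation}
The angle depends on the latitude. So the sphere of spins is sheared, whereas parallel transport would rotate it rigidly.

\item \textbf{Response near the poles}: The poles $n_3=\pm1$ are fixed. Linearizing \eqref{Rate} there gives
\begin{equation}
\Phi_\lambda:\quad z\mapsto\alpha(\lambda)\,z\pm\beta(\lambda)\,\bar z+\mathcal O(|z|^3),\qquad |\alpha|^2-|\beta|^2=1,
\label{Poles}
\end{equation}
where $z\mapsto\alpha z+\beta\bar z$ is the propagator of the linear equation $\dd z=i\lambda\bar z\,\dd\gamma$. The two poles are related by $\lambda\to-\lambda$, under which $\alpha$ is even and $\beta$ is odd.
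\end{itemize}

\subsection{Statistical Description}
\label{Sec:Stat}

As in \cite{Moti26}, suppose that the spins are initially partially aligned. We take $s>0$ and
\begin{equation}
f_{\rm in}=f_0(k,p)\,\rho_{\bb}(\n),\qquad \rho_{\bb}=\frac{e^{\bb\cdot\n}}{\mathcal Z},\qquad \mathcal Z=\frac{4\pi\sinh|\bb|}{|\bb|},
\label{Gibbs}
\end{equation}
where the density $f_0$ and the vector $\bb=\bb(k,p)$ are arbitrary. An example is the J\"uttner distribution multiplied by $\exp(\frac12\omega_{\mu\nu}S^{\mu\nu})$, with a constant spin potential $\omega_{\mu\nu}$ \cite{Florkowski}. By \eqref{Sol}, the outgoing objects with given $(X,p,k)$ have the spin distribution $\rho_{\rm out}=\rho_{\bb}\circ\Phi_\lambda^{-1}$, where $\bb=\bb(k,\Pi)$.

The thermodynamic state of these spins is specified by their polarization $\int\n\,\rho_{\rm out}\,\dd\Omega$. Its entropy is that of the Gibbs state $\rho_{\bb'}$ with the same polarization, which is the state reached if the spins later equilibrate among themselves at fixed total spin. Let $\varsigma[\rho]=-\int\rho\ln\rho\,\dd\Omega$. Since $\ln\rho_{\bb'}$ is affine in $\n$ and $\Phi_\lambda$ preserves area, the standard argument of Jaynes \cite{Jaynes} gives the entropy gained per object as
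\begin{equation}
\Delta\varsigma\equiv\varsigma[\rho_{\bb'}]-\varsigma[\rho_{\bb}]=\int\rho_{\rm out}\ln\frac{\rho_{\rm out}}{\rho_{\bb'}}\,\dd\Omega\ \ge0 .
\label{Rel}
\end{equation}
This coarse-grained gain is compatible with \eqref{Ent}. It is positive exactly when the magnitude of the polarization has dropped, and it vanishes for every rigid precession. The question is whether a pulse can avoid producing it.

Parametrize $\gamma$ by its arc length $t\in[0,L]$, so that $L=\int|\cH|\,\dd u$ and $\dd\gamma=e^{i\theta(t)}\dd t$. We call the pulse \textit{regular} if $L>0$ and $\theta$ is absolutely continuous apart from finitely many jumps, each smaller than $\pi$ in magnitude. For example, $\cH=r(u)e^{i\theta(u)}$ is regular if $r>0$ inside the pulse and $\theta$ is continuously differentiable on $[u_0,u_1]$. The curve may be closed, may cross itself, and may enclose zero area. Some restriction on reversals is necessary, because retraced arcs are erased. In particular, a linearly polarized pulse acts on $\n$ like the straight segment from $0$ to $\gamma(u_1)$.

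Our main results are the following. They are proved in \ref{App:C}, and $b_\perp$ stands for $b_1+ib_2$.

\begin{itemize}
\item \textbf{Strict increase of the entropy}: For any pulse and any $\bb\ne0$,
\begin{equation}
\beta(\lambda)\neq0\quad\Longrightarrow\quad\Delta\varsigma>0 .
\label{Strict}
\end{equation}
For a regular pulse the zeros of $\beta$ are isolated. Thus $\Delta\varsigma>0$ for all $\bb\ne0$ and all $k$ outside a discrete set. Every regular pulse therefore raises the mean entropy per object of every gas \eqref{Gibbs} in which a nonzero fraction of the objects has $\bb\ne0$.

\item \textbf{Completeness of the memory}: Fix an incoming transverse momentum $p$ and an interval of $k$, however short, on which $f_0>0$ and $\bb\neq0$. Two regular pulses give these objects the same $\rho_{\rm out}$ if and only if they have the same hysteresis curve $\gamma(t)$.

\item \textbf{Strongly polarized gas}: For any pulse, and $\bb$ along the third axis,
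\begin{equation}
\Delta\varsigma_\infty\equiv\lim_{|\bb|\to\infty}\Delta\varsigma=\ln\big(1+2|\beta(\lambda)|^2\big).
\label{Cold}
\end{equation}
For linear polarization this is $\ln\cosh(2\lambda|\gamma(u_1)|)$. For every regular pulse, $\Delta\varsigma_\infty=2\lambda L+\mathcal O(1)$ as $\lambda\to\infty$.

\item \textbf{Weakly polarized gas}: For any pulse $\Delta\varsigma=\Delta\varsigma_2+\mathcal O(|\bb|^3)$, where the quadratic part is
\begin{equation}
\Delta\varsigma_2=
\begin{cases}
\frac1{30}\lambda^2|\gamma(u_1)|^2\big(|b_\perp|^2+4b_3^2\big)+\mathcal O(\lambda^3)&\text{for an open curve},\\[4pt]
\frac{12}{175}\lambda^4\mathcal A^2|b_\perp|^2+\mathcal O(\lambda^5)&\text{for a closed curve}.
\end{cases}
\label{Hot}
\end{equation}
\end{itemize}

An example shows that this memory can exist when the usual one does not. Take the circularly polarized pulse $\cH=6\omega^2e^{5i\omega u}$ on $0\le u\le2\pi/\omega$. In complex notation the orbit obeys $\ddot X=\cH\bar X$, with the general solution
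\begin{equation}
X=c_1e^{3i\omega u}-\tfrac32\bar c_1e^{2i\omega u}+c_2e^{6i\omega u}-6\bar c_2e^{-i\omega u},\qquad c_1,c_2\in\mathbb C .
\end{equation}
All solutions are periodic, so $A=1$ after the pulse. Every homogeneous spinless gas is returned exactly to its initial state. In the linearized spin equation, the substitution $z=e^{5i\omega u/2}w$ gives $\dot w=-\frac52i\omega w+6i\lambda\omega^2\bar w$. Hence $\ddot w=\frac14\omega^2(\eta^2-25)w$ with $\eta=12\lambda\omega$, and
\begin{equation}
\Delta\varsigma_\infty=\ln\left[1+\frac{2\eta^2\sin^2\big(\pi\sqrt{25-\eta^2}\big)}{25-\eta^2}\right].
\end{equation}
This is positive for all $\eta>0$ except $\eta^2=9,16,21,24$.

\section{Concluding Remarks}
\label{Sec:IV}

We solved the kinetic model of \cite{Moti26} in an arbitrary vacuum plane wave. Its entropy current is conserved, and its hysteresis comes from a shear of the sphere of spin directions, controlled by the curve $\gamma$. A regular pulse always partly depolarizes the gas. A spinless gas retains finitely many numbers about the pulse, whereas a polarized gas retains the whole curve. This is possible because objects with different momenta respond to the same curve with different couplings $\lambda$.

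These are exact statements about collisionless pole--dipole test bodies. \ref{App:A} shows that the entropy increase and the determination of the curve survive the addition of a spin-induced quadrupole, unless it has the black hole value. Higher multipoles and tidal deformations are not included. The determination of $\gamma$ uses analytic continuation, and we do not claim that it is stable against noise. Finally, $\lambda|\gamma|$ is of the order of $s/m$ times the rate of change of the strain in the rest frame, so the effect is very small far from a source.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{Range of Validity and the Quadrupole Moment}
\label{App:A}
\setcounter{equation}{0}

The MPD velocity can become spacelike at large curvature. By \eqref{U} below, the spatial part of $W$ in the frame \eqref{Frame} has length at most $m\lambda^2|\cH|$, and its time component is at least $m(1-\lambda^2|\cH|)$. So the motion is timelike if $\lambda^2|\cH|<1/2$. The first two results of subsection \ref{Sec:Stat} apply to a gas whose momenta all lie in this range. Large values of $\lambda$ enter their proofs only through analytic continuation.

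A spin-induced quadrupole contributes at the same order as \eqref{Top}, so it should be checked that it does not cancel the effect. We include it in the usual way, through a dynamical mass \cite{Vines}. The action is the integral of
\begin{equation}
\Xi=P\cdot\dd x+s\,\Lambda_2\cdot\DD\Lambda_1,\qquad P=\mu\Lambda_0,\qquad
\mu^2=m^2-\kappa s^2R(\Lambda_0,\Lambda_3,\Lambda_0,\Lambda_3),
\end{equation}
where $\Lambda_A$ is an orthonormal frame with $\Lambda_3$ along the spin. The pole--dipole body has $\kappa=0$, and the black hole value is $\kappa=1$.

Use \eqref{P}--\eqref{Shift} with $\mu$ in place of $m$, and let $(\varphi,\vartheta,\psi)$ be the Euler angles of $\Lambda_i$ relative to $E_i$. We have $\DD E_a=\delta_a\ell$ with $\delta=\dd(p/k)-Hx\,\dd u$, and $E_3\cdot\ell=k/\mu$. Therefore
\begin{align}
s\,\Lambda_2\cdot\DD\Lambda_1&=s(\dd\psi+\cos\vartheta\,\dd\varphi)+k\,y\cdot\delta,\\
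P\cdot\dd x&=p\cdot\dd X-k\,\dd V-k\,y\cdot\dd(p/k)-\Big[\frac{\mu^2+p^2}{2k}-\frac k2x\cdot Hx\Big]\dd u .
\end{align}
Moreover $y\cdot Hy=-(s/\mu)^2\,\n\cdot H\n$ and $\mu^2=m^2+\kappa(ks/\mu)^2\,\n\cdot H\n$. The last equation has a smooth solution, equal to $m$ at $H=0$, as long as $4|\kappa|\lambda^2|\cH|<1$. Adding the two forms,
\begin{align}
\Xi&=p\cdot\dd X-k\,\dd V+s(\dd\psi+\cos\vartheta\,\dd\varphi)-\mathcal E\,\dd u,\\
\mathcal E&=\frac{m^2+p^2}{2k}-\frac k2X\cdot HX-(1-\kappa)\frac{ks^2}{2\mu^2}\,\n\cdot H\n .
\end{align}
For $\kappa=0$, Hamilton's equations reproduce \eqref{Orbit} and \eqref{Top}, which checks the calculation of \ref{App:B}. For $\kappa=1$, $\n$ is exactly constant.

For any other $\kappa$, the spin flow still decouples, preserves area, commutes with $z\to-z$ and fixes the poles. Since $\mu^2=m^2+\mathcal O(|z|^2)$ there, \eqref{Poles} holds with $\lambda$ replaced by $(1-\kappa)\lambda$. Only these properties are used to prove \eqref{Strict}, \eqref{Cold} and the determination of $\gamma$ by $\rho_{\rm out}$. These three results therefore hold for all $\kappa\ne1$, in the stated range of $k$. Exact rate independence away from the poles is not claimed for $\kappa\neq0$.

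\section{Details of Calculations of Sections \ref{Sec:II} and \ref{Sec:III}}
\label{App:B}
\setcounter{equation}{0}

\begin{itemize}
\item \textbf{Balance equations}: Lift the motion to orthonormal frames with $P=m\Lambda_0$ and $S=s\,\Lambda_1\wedge\Lambda_2$. Let $\phi_{AB}=R_{AB12}$ in this frame, and let $a=s/m$. Then \eqref{W} and the force $F=\DD P/\dd\tau$ have the components
\begin{align}
(W^0,W^1,W^2,W^3)&=m\,\big(1+a^2\phi_{12},\ a^2\phi_{20},\ a^2\phi_{01},\ 0\big),\\
(F_0,F_1,F_2,F_3)&=ms\,\big(0,\ \phi_{01},\ \phi_{02},\ \phi_{03}+a^2\,\mathrm{Pf}\,\phi\big),
\end{align}
where $\mathrm{Pf}\,\phi=\phi_{01}\phi_{23}+\phi_{02}\phi_{31}+\phi_{03}\phi_{12}$. Equations \eqref{MPD} are satisfied when the frame undergoes the pure boost
\begin{equation}
\frac{\DD\Lambda_0}{\dd\tau}=\frac{F_i}{m}\Lambda_i,\qquad \frac{\DD\Lambda_i}{\dd\tau}=\frac{F_i}{m}\Lambda_0 .
\label{Boost}
\end{equation}
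So the flow is generated by $W^AB_A+(F_i/m)K_i$, where $B_A$ generates parallel transport along $\Lambda_A$ and $K_i$ generates the boost along $\Lambda_i$. These fields preserve the product of the spacetime volume and the Haar measure of the Lorentz group. The divergence of the flow is therefore
\begin{equation}
B_AW^A+\frac{K_iF_i}{m}=ma^2\big(\nabla_0R_{1212}+\nabla_1R_{2012}+\nabla_2R_{0112}\big)+s\big(R_{0102}+R_{0210}\big).
\end{equation}
Here $K_3F_3=0$, because this boost fixes $\Lambda_1$, $\Lambda_2$ and $\Lambda_0\wedge\Lambda_3$. The first bracket vanishes by the Bianchi identity, and the second by the symmetries of the Riemann tensor. Dividing out the rotations about $\Lambda_3$ gives the measure of section \ref{Sec:II}.

Now let $G$ be a phase space function and $\sigma(x)$ a test function. The integral of $\dd(\sigma G)/\dd\tau$ vanishes, and so
\begin{equation}
\nabla_\mu\int G\,W^\mu\,\dd P\,\dd\Omega=\int\frac{\dd G}{\dd\tau}\,\dd P\,\dd\Omega .
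\end{equation}
The choices $G=f$, $f\xi_\nu P^\nu$, $f\xi_{\rho\sigma}S^{\rho\sigma}$ and $-f\ln f$, with arbitrary tensor fields $\xi$, give \eqref{Bal} and \eqref{Ent}.

\item \textbf{Separation in the plane wave}: Let $J$ be the rotation by $\pi/2$ in the transverse plane. Then $y=(s/m)Jn_\perp$ and $HJ=-JH$. From \eqref{Frame} and $\ell\cdot E_3=k/m$,
\begin{equation}
S^{u\nu}=-\ell_\mu S^{\mu\nu}=k\,y_aE_a^\nu .
\label{Su}
\end{equation}
Consequently $R_{\alpha\beta\rho\sigma}S^{\alpha\beta}S^{\rho\sigma}=-4k^2\,y\cdot Hy$, and the curvature terms cancel in the $u$ component of \eqref{W},
\begin{equation}
W^u=k\Big(1-\frac{k^2}{m^2}y\cdot Hy\Big)+\frac{k^3}{m^2}y\cdot Hy=k .
\end{equation}
We may thus use $u$ as the parameter. From now on $\DD$ denotes the covariant derivative with respect to $u$, and $U=W/k$, $F=\DD P$. The connection of \eqref{Metric} gives $\DD\ell=0$ and $\DD e_a=-(Hx)_a\ell$.

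The force $F_\mu=-R_{\mu\nu ub}U^\nu S^{ub}$ is orthogonal to $\ell$, and to $P$ because $m$ is constant. Hence
\begin{equation}
F=F_aE_a,\qquad F_a=-k(Hy)_a=m\lambda\,(JHn_\perp)_a .
\label{Force}
\end{equation}
Differentiating $k=-\ell\cdot P$ and $p_a=e_a\cdot P$, we get $\dot k=0$ and $\dot p_a=F_a+k(Hx)_a=k(HX)_a$. It follows that
\begin{equation}
\DD E_a=\frac{F_a}{k}\ell=\frac{F_a}{m}(E_0+E_3),\qquad \DD E_3=-\frac{F_a}{m}E_a .
\end{equation}
By \eqref{Boost}, the derivative of $\Lambda_3=n_iE_i$ is parallel to $E_0$. Its spatial components give $\dot n_a=n_3F_a/m$ and $\dot n_3=-n_aF_a/m$. With \eqref{Force}, this is \eqref{Top}.

Next, contract the spin equation in \eqref{MPD} with the parallel vector $\ell$. By \eqref{Su} the result is $\DD(k\,y_aE_a)=kU-P$, that is,
\begin{equation}
U=\frac Pk+\dot y_aE_a-(y\cdot Hy)\,\ell .
\label{U}
\end{equation}
On the other hand, $U=e_u+\dot x^ae_a+(\dot v-\frac12x\cdot Hx)\ell$. Comparing the two,
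\begin{equation}
\dot x=\frac pk+\dot y,\qquad
\dot v=\frac{m^2+p^2}{2k^2}+\frac12x\cdot Hx+\frac{\dot y\cdot p}{k}-y\cdot Hy .
\end{equation}
Substituting \eqref{Shift} and $\dot p=kHX$ gives the remaining equations in \eqref{Orbit}.

\item \textbf{Area law}: Expand the solution of \eqref{Rate} in powers of $\lambda$, with initial values $(z,n_3)$. At first order, $z^{(1)}=in_3\bar z\gamma$ and $n_3^{(1)}=\Im(\bar z^2\gamma)$. At second order,
\begin{equation}
\dd z^{(2)}=\tfrac12\bar z^3\,\gamma\,\dd\gamma+z\big(n_3^2-\tfrac12|z|^2\big)\bar\gamma\,\dd\gamma,\qquad
\dd n_3^{(2)}=-2n_3|z|^2\Re(\bar\gamma\,\dd\gamma).
\end{equation}
For a closed curve the first order vanishes at the end, while $\oint\gamma\,\dd\gamma=0$ and $\oint\bar\gamma\,\dd\gamma=2i\mathcal A$. So $z^{(2)}=i\mathcal A(3n_3^2-1)z$ and $n_3^{(2)}=0$, which is \eqref{Area}.
\end{itemize}

\section{Details of Calculations of Subsection \ref{Sec:Stat}}
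\label{App:C}
\setcounter{equation}{0}

The equation $\dd z=i\lambda\bar z\,\dd\gamma$ is known in geometry as the hyperbolic, or $SL_2(\mathbb R)$, development of the curve. The idea of reading the length from its growth at large $\lambda$ is due to Hambly and Lyons \cite{Hambly}; see also \cite{LyonsXu,Boedihardjo}. In a rotating frame it is a Dirac system whose potential is the curvature of $\gamma$ (compare \cite{Bor}). The uniqueness statement we need is thus of Borg--Marchenko type, and we adapt the argument of Bennewitz \cite{Bennewitz}.

Let $M(t,t';\lambda)$ be the propagator of this equation, written as a $2\times2$ matrix acting on $(n_1,n_2)$, and let $M(\lambda)=M(L,0;\lambda)$. With $\chi=\theta/2+\pi/4$ and $\bm e=(\cos\chi,\sin\chi)^T$,
\begin{equation}
\partial_tM=\lambda\,\Theta(t)\,M,\qquad \Theta=2\bm e\bm e^T-1 .
\end{equation}
The matrix $\Theta$ is symmetric, has eigenvalues $\pm1$, and anticommutes with $J$. Hence the propagator is entire in $\lambda$, has unit determinant, and satisfies
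\begin{equation}
\|M(t,t';\lambda)\|\le e^{|\Re\lambda|\,|t-t'|},\qquad M(t,t';-\lambda)=JM(t,t';\lambda)J^{-1}.
\label{Bound}
\end{equation}

We first find its behavior for a regular pulse as $\lambda\to+\infty$. Let $t'<t$ bound an interval on which $\theta$ is absolutely continuous. The matrix $Y=e^{-\lambda(t-t')}e^{-\chi(t)J}Me^{\chi(t')J}$ obeys
\begin{equation}
\partial_tY=\big[\mathrm{diag}(0,-2\lambda)-\chi'(t)J\big]Y,\qquad Y(t')=1 .
\end{equation}
Expand $Y$ in the Dyson series in $\chi'$. The free propagator over a length $l>0$ is $\mathrm{diag}(1,e^{-2\lambda l})$. It has norm one and tends to $\pi_1=\mathrm{diag}(1,0)$. The term of order $j$ is bounded by $(\int|\chi'|\,\dd t)^j/j!$, uniformly in $\lambda\geq0$. For $j\ge1$ it tends to zero by dominated convergence, because $\pi_1J\pi_1=0$. Thus $Y\to\pi_1$. Multiplying the results for successive intervals, we obtain
\begin{equation}
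\lim_{\lambda\to+\infty}e^{-\lambda(t-t')}M(t,t';\lambda)=c(t,t')\,\bm e(t)\bm e(t')^T,\qquad
c(t,t')=\prod_j\cos\frac{\Delta\theta_j}{2}>0 .
\label{Asym}
\end{equation}
Here $t'<t$ are any two points which are not corners, and the product runs over the jumps between them. Since $\operatorname{tr}MM^T=2(|\alpha|^2+|\beta|^2)$, it follows that
\begin{equation}
1+2|\beta(\lambda)|^2=\tfrac12c(L,0)^2e^{2\lambda L}\big(1+o(1)\big).
\label{Growth}
\end{equation}

\begin{itemize}
\item \textbf{Strict increase of the entropy}: Suppose that $\Delta\varsigma=0$ and $\bb\ne0$. By \eqref{Rel}, $\rho_{\rm out}=\rho_{\bb'}$. Also $|\bb'|=|\bb|$, because $\varsigma[\rho_{\bb}]$ is a strictly decreasing function of $|\bb|$. Thus
\begin{equation}
\bb'\cdot\Phi_\lambda(\n)=\bb\cdot\n\qquad\text{for all }\n .
\label{Equal}
\end{equation}
At a pole this gives $b_3'=b_3$, and so $|b'_\perp|=|b_\perp|$. By \eqref{Poles}, the terms linear in $z$ at the two poles give
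\begin{equation}
\Re\big[\bar b'_\perp(\alpha z\pm\beta\bar z)\big]=\Re(\bar b_\perp z)
\end{equation}
for both signs and all $z$. Hence $\bar b'_\perp\beta=0$, and $\beta=0$ if $b_\perp\neq0$. If $b_\perp=0$, then \eqref{Equal} says that $n_3$ is unchanged, so $|\alpha z+\beta\bar z|^2=|z|^2$. Averaging over the phase of $z$ gives $|\alpha|^2+|\beta|^2=1$, and again $\beta=0$. This proves \eqref{Strict}.

The function $\beta$ is a linear combination of the entries of $M(\lambda)$, so it is entire. For a regular pulse it is not identically zero, by \eqref{Growth}. Its zeros are therefore isolated.

\item \textbf{Completeness of the memory}: Equal curves give equal distributions by \eqref{Rate}. For the converse, mark the second pulse by a tilde and proceed in three steps.

\textit{The distribution determines $MM^T$.} We know the function $\ln(\mathcal Z\rho_{\rm out})=\bb\cdot\Phi_\lambda^{-1}(\n)$. If $b_\perp\ne0$, its linear terms at the two poles are $\Re[\bar b_\perp(\bar\alpha z\mp\beta\bar z)]$, and these determine $\alpha$ and $\beta$. If $b_\perp=0$, its quadratic term at the north pole is $-\frac12b_3|M^{-1}n_\perp|^2$. In both cases $MM^T=\tilde M\tilde M^T$. This holds on an interval of $\lambda$, and hence for all complex $\lambda$.

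\textit{The function $MM^T$ determines $M$.} The matrix $Q=\tilde M^{-1}M$ satisfies $QQ^T=1$ and $\det Q=1$. So $Q=q_1+q_2J$, with entire functions obeying $(q_1+iq_2)(q_1-iq_2)=1$. By \eqref{Bound}, the two factors are even and of exponential type. They have no zeros, so by Hadamard's theorem each is the exponential of an affine function. Being even, they are constant. Thus $Q=Q(0)=1$ and $M=\tilde M$. Equation \eqref{Growth} now gives $L=\tilde L$.

\textit{The function $M$ determines $\gamma$.} Fix $t\in(0,L)$ which is not a corner of $\gamma$. Since $M(L,0)=\tilde M(L,0)$, we can define the entire function
\begin{equation}
\Psi(\lambda)=\tilde M(t,0)M(t,0)^{-1}=\tilde M(L,t)^{-1}M(L,t).
\end{equation}
Consider the vectors
\begin{equation}
w_-=e^{-\lambda t}M(t,0)\,\bm e(0),\qquad w_+=e^{-\lambda(L-t)}M(L,t)^{-1}J\bm e(L).
\end{equation}
By \eqref{Asym} and the identity $M^{-1}J=JM^T$, they tend to the basis $c(t,0)\bm e(t)$, $c(L,t)J\bm e(t)$ as $\lambda\to+\infty$. Their images are
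\begin{equation}
\Psi w_-=e^{-\lambda t}\tilde M(t,0)\,\bm e(0),\qquad \Psi w_+=e^{-\lambda(L-t)}\tilde M(L,t)^{-1}J\bm e(L),
\end{equation}
and these have norm at most one by \eqref{Bound}. So $\Psi$ is bounded on the positive real axis. By \eqref{Bound}, it is also bounded on the negative real axis and on the imaginary axis, and it is of exponential type. The Phragm\'en--Lindel\"of theorem in each quadrant shows that $\Psi$ is bounded, and Liouville's theorem gives $\Psi=\Psi(0)=1$.

Thus $M(t,0;\lambda)=\tilde M(t,0;\lambda)$. The term of first order in $\lambda$ is the map $z\mapsto i\lambda\gamma(t)\bar z$, so $\gamma(t)=\tilde\gamma(t)$. By continuity this holds for all $t$.

\item \textbf{Strongly polarized gas}: Let $\bb=(0,0,B)$ with $B\to+\infty$; the other sign is treated in the same way at the south pole. In the state $\rho_{\bb}$ the azimuth is uniform. Up to exponentially small terms, $1-n_3$ is exponentially distributed with mean $1/B$, and $\varsigma=\ln(2\pi e/B)$. The final polarization is along the third axis, by the symmetry $z\to-z$. By \eqref{Poles}, the final value of $1-n_3$ is $\frac12|\alpha z+\beta\bar z|^2+\mathcal O(|z|^4)$. Taking the mean,
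\begin{equation}
\frac1{B'}=\frac{|\alpha|^2+|\beta|^2}{B}+\mathcal O(B^{-2}),
\end{equation}
which gives \eqref{Cold}. For a straight segment $|\beta|=\sinh(\lambda|\gamma(u_1)|)$. The behavior at large $\lambda$ is \eqref{Growth}.

\item \textbf{Weakly polarized gas}: Let $\langle\cdot\rangle$ be the uniform average on the sphere, and let $G=\bb\cdot\Phi_\lambda^{-1}(\n)$. Area preservation gives $\langle G\rangle=0$ and $\langle G^2\rangle=|\bb|^2/3$. Write $G=\bm d\cdot\n+G_2$, where $G_2$ contains the spherical harmonics of degree at least two. Then $\bb'=\bm d+\mathcal O(|\bb|^2)$. Since $\varsigma[\rho_{\bb}]=\ln4\pi-|\bb|^2/6+\mathcal O(|\bb|^4)$,
\begin{equation}
\Delta\varsigma_2=\tfrac16\big(|\bb|^2-|\bm d|^2\big)=\tfrac12\langle G_2^2\rangle .
\end{equation}
For an open curve, rotate the transverse axes so that $\gamma(u_1)$ is positive. Then
\begin{equation}
G_2=-\lambda|\gamma(u_1)|\,(b_1n_2n_3+b_2n_3n_1-2b_3n_1n_2)+\mathcal O(\lambda^2),
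\end{equation}
and $\langle n_1^2n_2^2\rangle=1/15$ gives the first line of \eqref{Hot}. For a closed curve, rotate the axes so that $b_1=0$. By \eqref{Area}, the change in $G$ is $-\lambda^2\mathcal A\,b_2(3n_3^2-1)n_1+\mathcal O(\lambda^3)$. Removing its part of degree one leaves
\begin{equation}
G_2=-\tfrac35\lambda^2\mathcal A\,b_2\,(5n_3^2-1)n_1+\mathcal O(\lambda^3),
\end{equation}
and $\langle(5n_3^2-1)^2n_1^2\rangle=8/21$ gives the second line.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Visintin} A. Visintin, \textit{Differential Models of Hysteresis} (Springer, 1994).
\bibitem{Zeldovich} Ya. B. Zel'dovich and A. G. Polnarev, Sov. Astron. \textbf{18}, 17 (1974).
\bibitem{Christodoulou} D. Christodoulou, Phys. Rev. Lett. \textbf{67}, 1486 (1991).
\bibitem{Seraj} A. Seraj and B. Oblak, \textit{Gyroscopic gravitational memory}, arXiv:2112.04535.
\bibitem{Flanagan} \'E. \'E. Flanagan, A. M. Grant, A. I. Harte and D. A. Nichols, \textit{Persistent gravitational wave observables: Nonlinear plane wave spacetimes}, arXiv:1912.13449.
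\bibitem{Harte} A. I. Harte, T. B. Mieling, M. A. Oancea and E. Steininger, \textit{Gravitational wave memory and its effects on particles and fields}, arXiv:2407.00174.
\bibitem{Moti24} R. Moti and A. Shojai, \textit{On the gravitational hysteresis in the kinetic theory}, arXiv:2410.04537.
\bibitem{Moti25} R. Moti and A. Shojai, \textit{On the dynamics of extended bodies and the GravoThermo memory effect}, arXiv:2508.19231.
\bibitem{Moti26} R. Moti and A. Shojai, \textit{On the emergence of the hysteresis effect in gravitational systems}, arXiv:2608.21269.
\bibitem{Mohseni} M. Mohseni, R. W. Tucker and C. Wang, \textit{On the motion of spinning test particles in plane gravitational waves}, arXiv:gr-qc/0308042.
\bibitem{Acharyya} R. Acharyya, S. Kumar and S. Kar, \textit{Spinning test particles in a weak gravitational wave and the memory effect}, arXiv:2608.20463.
\bibitem{Wang} K. Wang, \textit{Analytic solution for the motion of spinning particles in plane gravitational wave spacetime}, arXiv:2601.21438.
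\bibitem{Andrzejewski} K. Andrzejewski, \textit{Dynamics of spinning particles in pp-wave spacetimes}, arXiv:2602.24267.
\bibitem{Dixon} W. G. Dixon, Proc. R. Soc. Lond. A \textbf{314}, 499 (1970).
\bibitem{Kunzle} H. P. K\"unzle, J. Math. Phys. \textbf{13}, 739 (1972).
\bibitem{Souriau} J.-M. Souriau, Ann. Inst. H. Poincar\'e A \textbf{20}, 315 (1974).
\bibitem{Zhou} J. Zhou, Y. S. Zhao and Y. Sun, \textit{Constrained Hamiltonian formulation of kinetic theory for relativistic spin-1/2 particles}, arXiv:2611.08213.
\bibitem{Leutwyler} H. Leutwyler and J. Stern, Ann. Phys. \textbf{112}, 94 (1978).
\bibitem{Florkowski} W. Florkowski, A. Kumar and R. Ryblewski, Prog. Part. Nucl. Phys. \textbf{108}, 103709 (2019).
\bibitem{Jaynes} E. T. Jaynes, Am. J. Phys. \textbf{33}, 391 (1965).
\bibitem{Vines} J. Vines, D. Kunst, J. Steinhoff and T. Hinderer, Phys. Rev. D \textbf{93}, 103008 (2016).
\bibitem{Hambly} B. Hambly and T. Lyons, Ann. of Math. \textbf{171}, 109 (2010).
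\bibitem{LyonsXu} T. Lyons and W. Xu, \textit{Hyperbolic development and inversion of signature}, arXiv:1507.00286.
\bibitem{Boedihardjo} H. Boedihardjo and X. Geng, \textit{$SL_2(\mathbb R)$-developments and signature asymptotics for planar paths with bounded variation}, arXiv:2009.13082.
\bibitem{Bor} G. Bor, M. Levi, R. Perline and S. Tabachnikov, \textit{Tire tracks and integrable curve evolution}, Int. Math. Res. Not. \textbf{2020}, 2698 (2020).
\bibitem{Bennewitz} C. Bennewitz, Commun. Math. Phys. \textbf{218}, 131 (2001).
\end{thebibliography}

\end{document}
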